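\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\gopt}{\gamma_{\mathrm{opt}}}
\newcommand{\cB}{\mathcal B}

\title{A Sampling Theorem for Feedback Control\\ via the Bode Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper asks how many scalar samples per unit time a linear feedback loop needs if its
sampler, hold, and sampling instants are all free. For every strictly proper
finite-dimensional plant, the best $H^\infty$ loop-shaping level attainable at the rate
$\rho$ is shown to lie between $\max\{\gopt,\Gamma^{1/2}\}$ and $\gopt\Gamma$. Here
$\gopt$ is the analog optimum and $\rho\log\Gamma$ is a Bode integral of the plant over a
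band whose Nyquist rate is $\rho$. The bounds do not involve the order of the plant, and
the upper one is sharp. The same method redesigns any finite-dimensional time-invariant
stabilizing controller at any prescribed rate, and it gives a causal counterpart of the
Shannon--Landau theorem. Guarantees are also proved for intermittent patterns that are
unknown in advance and carry one number per transmission.
\end{abstract}

\section{Introduction}

How fast to sample is the first question in the digital implementation of a feedback
loop. In signal processing it has a classical answer: the required number of samples per
unit time is the measure of the relevant frequency band divided by $2\pi$ \cite{Landau}.
This answer rests on noncausal reconstruction and does not see unstable poles, so it does
not carry over to control. Designers use rules of thumb instead, which tie the sampling
period to the crossover frequency \cite{AW}.

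Two lines of research bear on the question. The first is sampled-data control with freely
designed converters \cite{Tad92,MRP}. Mirkin \cite{Mirkin} extended it to intermittent
sampling. He showed that the longest sampling interval determines the attainable
$H^\infty$ level and that uniform sampling is optimal. Later work treats event-triggered
sampling \cite{GM} and discrete-time schedules \cite{AH}. These results count
transmissions, each of which carries a whole state vector. If the plant has $n$ modes and
one of them is fast, all $n$ numbers travel at the fast rate. Meinsma and Mirkin
\cite{MM} do fix the dimension of the samples, and find the optimal sampler and hold for
signal reconstruction, but without causality. Causal designs such as \cite{YNK} fix the
converters.

The second line counts information. Stabilization requires a channel capacity exceeding
the sum of the real parts of the unstable poles \cite{NFZE}. Chen and Qiu \cite{CQ} proved
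a result of this kind for multirate channels with norm-bounded uncertainty. Capacity also
limits disturbance attenuation \cite{MD} and $H^\infty$ performance \cite{MKH}. In these
results the channel has limited precision. An exact real sample has infinite capacity, so
they do not directly say how many such samples a loop needs.

This paper counts exact scalar samples and allows any causal linear processing around
them. Its main observation is that a loop with the performance level $\gamma$ can use one
sample to pay for at most $\log\gamma$ of a Bode integral. Conversely, a well-chosen sample
pays for $\log\kappa$ of it if a loss by the factor $\kappa$ is tolerated. The results are
as follows.
\begin{enumerate}
\item The best level $\gamma(\rho)$ in the loop-shaping problem of \cite{McG}, over all
 linear sampled-data controllers using $\rho$ scalar samples per unit time, satisfies
 \[
  \max\{\gopt,\Gamma_W(\rho)^{1/2}\}\le\gamma(\rho)\le\gopt\Gamma_W(\rho)
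 \]
 (Theorem~\ref{th:main}). For a scalar plant $P$ with decreasing gain and unstable poles
 $p_k$,
 \[
  \rho\log\Gamma_W(\rho)=\sum_k\operatorname{Re}p_k
  +\frac1{2\pi}\int_0^{\pi\rho}\!\log(1+|P(j\omega)|^2)\,d\omega .
 \]
 Thus $\log\gamma(\rho)$ is determined within a factor of three for all plants and all
 rates.
\item Any stabilizing analog controller for the standard problem can be redesigned at any
 rate. The error in the closed-loop map is at most the geometric mean of an in-band gain,
 corrected for unstable poles. It is at least the largest out-of-band gain
 (Theorem~\ref{th:red}).
\item One scalar per transmission is also enough when the instants are imposed, unknown in
 advance, and at most $h$ apart. One guarantee holds for every $h$ and depends
 logarithmically on the plant order in its exponent. Another does not depend on the order
 at all (Theorem~\ref{th:int}).
\end{enumerate}
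We know of no earlier two-sided estimates of this kind for general plants. The lower
bounds cover multirate, nonuniform, and infinite-dimensional linear controllers.

Section~\ref{sec:pre} collects definitions and auxiliary facts. Section~\ref{sec:suff}
constructs the samplers and holds. Redesign is treated in Section~\ref{sec:red} and the
main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:ex} gives examples and
Section~\ref{sec:con} lists what remains open. Two longer proofs are in the Appendix.

\paragraph*{Notation}
Signals are real, defined on $[0,\infty)$, and locally square integrable. Initial states
are zero. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_t$ for the $L^2[0,t]$ norm,
and $\|\cdot\|$ for the $L^2[0,\infty)$ norm and for induced norms. A causal system is a
causal linear operator $G$ whose compression $G_{[T]}$ to $L^2[0,T]$ is bounded for every
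$T$. It is stable if $\|G\|<\infty$. Singular values are $\sigma_1\ge\sigma_2\ge\cdots$, a
prime denotes transposition, $G^\sim(s)=G(-s)'$, $x_+=\max\{x,0\}$, and
$\log_+x=(\log x)_+$.

\section{Preliminaries}\label{sec:pre}

Throughout, the plant has the minimal realization $P(s)=C(sI-A)^{-1}B$ of order $n$, and
\[
 H_P:=\sum_k(\operatorname{Re}\lambda_k(A))_+ .
\]

\subsection{Sampled-data systems and their rate}

A \emph{pattern} is a sequence $0=t_0\le t_1\le t_2\le\cdots$ tending to infinity. Let
$N(T)$ be the number of $i\ge1$ with $t_i<T$. The \emph{rate} of the pattern is
$\limsup_{T\to\infty}N(T)/T$. A \emph{sampler} is a sequence of functions $f_i\in L^2$,
$i\ge1$, with $f_i$ supported in $[0,t_i]$. A \emph{sampled-data system} is a map
\begin{equation}\label{eq:sd}
 Ky=\sum_{i\ge1}g_i\,\langle f_i,y\rangle,
\end{equation}
where the hold function $g_i$ vanishes before $t_i$.

Any linear discrete-time processing can be absorbed into the $f_i$. A vector sample is
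represented by repeating its instant. Thus a conventional controller with an anti-aliasing
filter and $m$ zero-order holds of period $h$ has the rate $m/h$. Void samples, $f_i=0$,
are allowed, so a finite sequence of samples can be padded to a pattern of rate zero. Some
restriction like linearity is needed for the count to be meaningful, since a nonlinear
encoder can pack a vector into one real number.

\begin{lemma}\label{l:alg}
Let $K$ be sampled-data and let $L,L_1,L_2$ be causal. Then $I-KL$ has a causal inverse,
and $L_1KL_2$ and $(I-KL)^{-1}K$ are sampled-data with the pattern of $K$. The operator
$K_{[T]}$ has rank at most $N(T)$, and it is nilpotent if $K$ is square.
\end{lemma}
\begin{IEEEproof}
Causal factors preserve the support conditions. Write \eqref{eq:sd} as
$K=\mathcal H\mathcal S$, where $(\mathcal Sy)_i=\langle f_i,y\rangle$. The entry
$\langle f_i,Lg_k\rangle$ of $\mathcal SL\mathcal H$ is zero unless $t_k<t_i$, so this
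matrix is strictly lower triangular. Hence $I-KL$ is invertible,
$(I-KL)^{-1}K=\mathcal H(I-\mathcal SL\mathcal H)^{-1}\mathcal S$ has the form
\eqref{eq:sd}, and $(I-KL)^{-1}=I+(I-KL)^{-1}KL$ is causal. Only $N(T)$ terms of
\eqref{eq:sd} act on $[0,T]$, and the choice $L=I$ gives nilpotency.
\end{IEEEproof}

\subsection{Nyquist rates and Bode integrals}

For a proper real-rational $G$ and $\theta,x>0$, define
\begin{align*}
 \ell_G(\theta)&:=\frac1{2\pi}\int_{\mathbb R}\#\{k:\sigma_k(G(j\omega))>\theta\}\,d\omega,\\
 s_G(x)&:=\inf\{\theta>0:\ell_G(\theta)\le x\}.
\end{align*}
So $\ell_G(\theta)$ is the Nyquist--Landau rate of the band in which the gain exceeds
$\theta$, and $s_G$ is the decreasing rearrangement of the gains. If $G$ is scalar with
decreasing gain, then $s_G(x)=|G(j\pi x)|$. The \emph{Bode integral above the level}
$\theta$ is
\begin{align*}
 \cB_G(\theta)&:=H_P+\frac1{2\pi}\int_{\mathbb R}\sum_k
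   \log_+\frac{\sigma_k(G(j\omega))}\theta\,d\omega\\
 &\;=H_P+\int_0^\infty\log_+\frac{s_G(x)}\theta\,dx .
\end{align*}
The central quantity of the paper is
\begin{equation}\label{eq:Gam}
 \Gamma_G(\rho):=\exp\frac1\rho\Bigl(H_P+\int_0^\rho\log s_G(x)\,dx\Bigr).
\end{equation}
We have $\rho\log\theta+\cB_G(\theta)\ge H_P+\int_0^\rho\log s_G$, with equality in the
limit $\theta\downarrow s_G(\rho)$. Therefore,
\begin{equation}\label{eq:dual}
 \Gamma_G(\rho)=\inf_{\theta>0}\theta\,e^{\cB_G(\theta)/\rho}.
\end{equation}
As $s_G(\rho)\ge\|G(\infty)\|$, the infimum may be restricted to
$\theta>\|G(\infty)\|$.

The next fact links the frequency response to finite horizons. It needs no stability.

\begin{lemma}\label{l:circ}
Let $G$ have order $m$. Let $\omega_l=(2\pi l+\psi)/T$, $l\in\mathbb Z$, with $\psi$ chosen
so that no $j\omega_l$ is a pole. Then the complexification of $G_{[T]}$ differs by rank at
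most $m$ from an operator unitarily equivalent to $\bigoplus_lG(j\omega_l)$.
\end{lemma}
\begin{IEEEproof}
The functions $e^{j\omega_lt}$ form an orthogonal basis of $L^2[0,T]$. In a minimal
realization, the response to $e^{j\omega_lt}v$ is
$e^{j\omega_lt}G(j\omega_l)v-C_Ge^{A_Gt}(j\omega_lI-A_G)^{-1}B_Gv$. The second term lies in
a fixed space of dimension $m$.
\end{IEEEproof}

\subsection{Expansive systems}

Call $V:w\mapsto v$ \emph{expansive} if it has a realization
\begin{equation}\label{eq:V}
\begin{gathered}
 \dot x=A_vx+B_vw,\qquad v=B_v'x+w,\\
 A_v+A_v'=B_vB_v'-C_v'C_v
\end{gathered}
\end{equation}
for some matrix $C_v$. Put $\beta(V):=\frac12\tr(B_v'B_v)$. Differentiating $|x|^2$ gives
\begin{equation}\label{eq:energy}
 \|Vw\|_t^2=\|w\|_t^2+\|C_vx\|_t^2+|x(t)|^2 .
\end{equation}
If $A_v-B_vB_v'$ is Hurwitz, Bode's integral formula reads
\begin{equation}\label{eq:bode}
 \beta(V)=\sum_k(\operatorname{Re}\lambda_k(A_v))_+
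 +\frac1{2\pi}\int_{\mathbb R}\log|\det V(j\omega)|\,d\omega .
\end{equation}
Indeed, $\det V(s)=\prod_k(s-\mu_k)/(s-\lambda_k)$, where $\mu_k$ and $\lambda_k$ are the
eigenvalues of $A_v-B_vB_v'$ and $A_v$. The $k$th factor contributes
$(|\operatorname{Re}\mu_k|-|\operatorname{Re}\lambda_k|)/2$ to the last term, as a
principal value, and $\sum_k(\lambda_k-\mu_k)=2\beta(V)$.

A system can be dominated by an expansive one at the price of its Bode integral. The
following is a rational version of the familiar truncation by an outer function
(cf.\ \cite{Pisier} for such decompositions in Hardy spaces and of triangular matrices).

\begin{lemma}\label{l:fact}
Let $G$ be proper and real-rational, and let its poles in the open right half-plane be
among those of $P$, with multiplicities. For all $\theta>\|G(\infty)\|$ and $\eta>0$ there
is an expansive $V$ such that $\beta(V)\le\cB_G(\theta)+\eta$ and
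$\|Gw\|_t\le\theta\|Vw\|_t$ for all $w$ and $t$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{ap:fact}.
\end{IEEEproof}

\section{When Do Samples Suffice?}\label{sec:suff}

Given a sampler, call $w$ \emph{silent before} $t$ if $\langle f_i,w\rangle=0$ whenever
$t_i<t$. No hold can react to such a signal before $t$. The sampler is called
\emph{$\kappa$-sufficient} for a causal $G$ if for every $t$ there is
$\kappa_t\in[0,\kappa)$ such that
\[
 \|Gw\|_t\le\kappa_t\|w\|_t\quad\text{for all $w$ silent before $t$.}
\]

\subsection{The hold}

Silent signals turn out to be the only obstacle. The next lemma is a form of the
completion results of Arveson \cite{Arv} and Parrott \cite{Par}. We prove it to show that
the hold needs no advance knowledge of the pattern.

\begin{lemma}\label{l:hold}
If a sampler is $\kappa$-sufficient for $G$, there is a sampled-data $K$ with this sampler
such that $\|G-K\|\le\kappa$. Its output on $[0,t)$ is constructed from $G$, $\kappa$, and
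the pairs $(t_i,f_i)$ with $t_i<t$ only.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal N_i\subset L^2[0,\infty)$ be the common kernel of the first $i$ samples.
Suppose that $K$ has been defined on $[0,t_i)$ so that the quadratic form
\[
 q_i(w):=\kappa^2\|w\|^2-\|(G-K)w\|_{t_i}^2
\]
is nonnegative. This holds for $i=0$. Put $J=[t_i,t_{i+1})$. If $w\in\mathcal N_i$, then
$Kw=0$ on $[0,t_i)$ and $w$ is silent before $t_{i+1}$. Hence
\[
 q_i(w)\ge\|Gw\|_{L^2(J)}^2+(\kappa^2-\kappa_{t_{i+1}}^2)\|w\|^2 .
\]
So $q_i$ is coercive on $\mathcal N_i$, and there is a unique bounded $q_i$-orthogonal
projection $\Pi_i$ onto $\mathcal N_i$. It does not depend on $t_{i+1}$. Define
$Kw:=G(I-\Pi_i)w$ on $J$. Since $I-\Pi_i$ vanishes on $\mathcal N_i$, this is a linear
function of the first $i$ samples, as \eqref{eq:sd} requires. For every $w$,
\begin{align*}
 q_i(w)&=q_i(\Pi_iw)+q_i(w-\Pi_iw)\\
 &\ge\|G\Pi_iw\|_{L^2(J)}^2=\|(G-K)w\|_{L^2(J)}^2 .
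\end{align*}
Thus $q_{i+1}\ge0$, and the result follows by induction.
\end{IEEEproof}

\subsection{The sampler}

Let $c_m:=1+\sum_{k=1}^{m-1}1/k$, so that $c_m\le2+\log m$. A pattern has \emph{gaps at
most} $h$ if $t_{i+1}-t_i\le h$ for all $i\ge0$.

\begin{theorem}\label{th:samp}
An expansive $V$ of order $m$ has a $\kappa$-sufficient sampler
\begin{enumerate}
\item with some pattern of rate at most $\rho$, if $\kappa>e^{\beta(V)/\rho}$;
\item with any pattern having gaps at most $h$, if $\kappa>e^{c_m\beta(V)h}$;
\item with any pattern having gaps at most $h$, if $\kappa=4$ and $\beta(V)h\le10^{-5}$.
\end{enumerate}
In 2) and 3), $f_i$ does not depend on $t_{i+1},t_{i+2},\dots$
\end{theorem}
\begin{IEEEproof}
Item 3) is proved in Appendix~\ref{ap:ks}. For 1) and 2), choose $\kappa_0$ strictly
between the stated threshold and $\kappa$, and put $\mu:=\kappa_0^2-1>0$. Between samples,
let
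\begin{equation}\label{eq:R}
 \dot R=A_vR+RA_v'+B_vB_v'+\mu^{-1}RC_v'C_vR,\quad R(0)=0 .
\end{equation}
At $t_i$, take a unit eigenvector $e_i$ for the largest eigenvalue of $R$. Sample the
number $e_i'x(t_i)$, where $x$ is the state of \eqref{eq:V}, and reset
\begin{equation}\label{eq:reset}
 R\leftarrow(I-e_ie_i')R(I-e_ie_i').
\end{equation}
This replaces the largest eigenvalue by zero.

\emph{Sufficiency.} Suppose that $R\le\mu I$ at all times. Let $w$ be silent before $t$,
and on $[0,t)$ define
\[
 \Xi:=\begin{bmatrix}R&x\\x'&q\end{bmatrix},\qquad
 q(\tau):=\|w\|_\tau^2-\mu^{-1}\|C_vx\|_\tau^2 .
\]
Direct substitution shows that, between samples,
\begin{gather*}
 \dot\Xi=\mathcal A\Xi+\Xi\mathcal A'
 +\begin{bmatrix}B_v\\w'\end{bmatrix}\begin{bmatrix}B_v\\w'\end{bmatrix}',\\
 \mathcal A:=\begin{bmatrix}A_v+\frac1{2\mu}RC_v'C_v&0\\[2pt]
 -\frac1{2\mu}x'C_v'C_v&0\end{bmatrix}.
\end{gather*}
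Such a Lyapunov equation preserves $\Xi\ge0$. At a sample $e_i'x=0$, so \eqref{eq:reset}
acts on $\Xi$ as a congruence. As $\Xi(0)=0$, we have $\Xi\ge0$ throughout. Together with
$R\le\mu I$ this gives $|x(t)|^2\le\mu q(t)$. By \eqref{eq:energy}, the latter is exactly
$\|Vw\|_t\le\kappa_0\|w\|_t$. It remains to keep $R\le\mu I$.

\emph{Growth of $R$.} The same Lyapunov argument gives $R\ge0$. Between samples $R$ is
analytic in time, so by Rellich's theorem it has analytic eigenvalues $\lambda_k$ with
orthonormal eigenvectors $u_k$. By \eqref{eq:V} and \eqref{eq:R},
\[
 \dot\lambda_k=u_k'\dot Ru_k
 =(1+\lambda_k)|B_v'u_k|^2-\lambda_k\Bigl(1-\frac{\lambda_k}\mu\Bigr)|C_vu_k|^2 .
\]
Call the numbers $\log(1+\lambda_k)\ge0$ the \emph{heights}. As long as $R\le\mu I$, the
$k$th height has derivative at most $|B_v'u_k|^2$, and these bounds add up to $2\beta(V)$.
Hence the sum of any set of heights grows at a speed of at most $2\beta(V)$.

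\emph{Item 1).} Sample whenever an eigenvalue equals $\mu$, repeatedly if it is multiple.
Each sample lowers the sum of all heights by $2\log\kappa_0$. This sum starts at zero and
is never negative. So the number of samples before $T$ is at most
$\beta(V)T/\log\kappa_0\le\rho T$. In particular, the instants do not accumulate.

\emph{Item 2).} We use the analysis of the greedy cup-emptying game \cite{DS}. Let
$b=2\beta(V)h$, let $\Sigma_k$ be the sum of the $k$ largest heights, and put
$a_k=b\,(1+\sum_{l=k+1}^{m-1}1/l)$. We claim that, as long as $R\le\mu I$, just after each
sample the smallest height is zero and $\Sigma_k\le ka_k$ for $k<m$. This is true at time
zero. If it holds after one sample, then until the next one
\[
 \Sigma_k\le ka_k+b\quad(k<m),\qquad\Sigma_m\le mb .
\]
Resetting the largest height makes the new $\Sigma_k$ at most $k/(k+1)$ times the old
$\Sigma_{k+1}$, which restores the claim. Thus no height exceeds $c_mb<2\log\kappa_0$. By
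continuity, no eigenvalue ever reaches $\mu$.
\end{IEEEproof}

Counting updates by the growth of a log-determinant, as in item 1), is a device known from
online learning \cite{APS}. Here it is applied to \eqref{eq:R}, which contains no signals,
so all the instants and directions can be computed offline.

\section{Redesign at a Prescribed Rate}\label{sec:red}

Consider the standard problem for a finite-dimensional time-invariant generalized plant
with blocks $G_{zw},G_{zu},G_{yw}$ and $G_{yu}=P$. Its closed-loop map is
\[
 T_{zw}(K)=G_{zw}+G_{zu}K(I-PK)^{-1}G_{yw}.
\]
Let $K_0$ be a finite-dimensional time-invariant internally stabilizing controller. Its
effect on the closed loop is
\[
 D:=G_{zw}-T_{zw}(K_0).
\]
Let $\delta(\rho)$ be the infimum of $\|T_{zw}(K)-T_{zw}(K_0)\|$ over internally
stabilizing sampled-data controllers of rate at most $\rho$.

\begin{theorem}\label{th:red}
For every $\rho>0$,
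\[
 s_D(\rho)\le\delta(\rho)\le\Gamma_D(\rho).
\]
Moreover, if $\theta>\|D(\infty)\|$ and $h\cB_D(\theta)<10^{-5}$, then stability and an
error of at most $4\theta$ are attainable with any pattern having gaps at most $h$, even
if it is unknown in advance.
\end{theorem}
\begin{IEEEproof}
Let $K$ have rate at most $\rho$ and error at most $\delta>0$. By Lemma~\ref{l:alg}, the
error system is $D$ plus a sampled-data system. By Lemma~\ref{l:circ},
$\bigoplus_lD(j\omega_l)$ is then within $\delta$ of an operator of rank at most $N(T)+m$,
where $m$ is the order of $D$. So at most $N(T)+m$ of the numbers $\sigma_k(D(j\omega_l))$
exceed $\delta$. Dividing by $T$ and letting $T\to\infty$ gives $\ell_D(\delta)\le\rho$,
whence $\delta\ge s_D(\rho)$.

For the upper bounds we use the Youla parametrization centered at $K_0$, following
\cite{Mirkin}. Take doubly coprime factorizations
$P=N_PM_P^{-1}=\tilde M_P^{-1}\tilde N_P$ and $K_0=N_0M_0^{-1}$. If
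\begin{equation}\label{eq:youla}
 K(I-PK)^{-1}=(N_0+M_PQ)\tilde M_P
\end{equation}
for a stable causal $Q$, then $K$ is internally stabilizing and
$T_{zw}(K)-T_{zw}(K_0)=T_2QT_3$, where $T_2=G_{zu}M_P$ and $T_3=\tilde M_PG_{yw}$ are stable
\cite[Ch.~12]{ZDG}. The zero controller corresponds to $Q_0:=-M_P^{-1}N_0$. Hence
$D=T_2Q_0T_3$, and the unstable poles of $Q_0$ are among those of $P$.

For $\varepsilon>0$ take stable and stably invertible $O_2,O_3$ with
\[
 O_2^\sim O_2=T_2^\sim T_2+\varepsilon I,\qquad
 O_3O_3^\sim=T_3T_3^\sim+\varepsilon I,
\]
and put $D_\varepsilon:=O_2Q_0O_3$. As $\varepsilon\downarrow0$, the singular values of
$D_\varepsilon(j\omega)$ decrease to those of $D(j\omega)$, up to additional zeros, for all
$\omega$ off the poles, including $\omega=\infty$. Fix $\theta>\|D(\infty)\|$. For small
$\varepsilon$ we have $\theta>\|D_\varepsilon(\infty)\|$, so $\cB_{D_\varepsilon}(\theta)$ is
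finite. It tends to $\cB_D(\theta)$ by dominated convergence.

Let $\delta>\theta e^{\cB_D(\theta)/\rho}$. For small $\varepsilon$, Lemma~\ref{l:fact} and
item 1) of Theorem~\ref{th:samp} give a sampler of rate at most $\rho$ that is
$\delta$-sufficient for $D_\varepsilon$. Lemma~\ref{l:hold} gives a sampled-data $K_1$ with
$\|D_\varepsilon-K_1\|\le\delta$. Set
\[
 Q:=O_2^{-1}(D_\varepsilon-K_1)O_3^{-1}.
\]
This $Q$ is stable. Also $\|T_2QT_3\|\le\delta$, because $T_2O_2^{-1}$ and $O_3^{-1}T_3$ are
contractions. The right-hand side of \eqref{eq:youla} equals
$U:=-M_PO_2^{-1}K_1O_3^{-1}\tilde M_P$. So $K=(I+UP)^{-1}U$ satisfies \eqref{eq:youla}, and
by Lemma~\ref{l:alg} it is sampled-data with the pattern of $K_1$. Now \eqref{eq:dual}
gives $\delta(\rho)\le\Gamma_D(\rho)$. The last statement follows by using item 3) in place
of item 1).
\end{IEEEproof}

\begin{remark}[causal reconstruction]
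Take $P=0$, $G_{zw}=G_{yw}=G$ stable, $G_{zu}=-I$, and $K_0=I$. Then $D=G$, and the task is
to reconstruct the signal $Gw$ causally from its samples. The lower bound $s_G(\rho)$ is
the out-of-band gain familiar from the noncausal theory \cite{Landau,MM}. The theorem says
that causality raises it at most to the geometric mean of the in-band gains. For instance,
if $s_G(x)\le cx^{-m}$ for all $x$, then \eqref{eq:Gam} gives $\delta(e\rho)\le c\rho^{-m}$.
A power-law error bound thus survives causality at the price of a factor $e$ in the rate,
whatever the exponent.
\end{remark}

\section{Robustness at a Prescribed Rate}\label{sec:main}

Now let $n\ge1$ and consider the loop $y=d_1+P(u+d_2)$, $u=Ky$. The \emph{level} of $K$ is
the norm of the map $d\mapsto(y,u)$,
\[
 \left\|\begin{bmatrix}I\\K\end{bmatrix}(I-PK)^{-1}\begin{bmatrix}I&P\end{bmatrix}\right\| .
\]
This is the cost of $H^\infty$ loop shaping \cite{McG}, with the weights absorbed into $P$.
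Its reciprocal is the stability margin for normalized coprime factor uncertainty. Let
$\gamma(\rho)$ be the infimum of the levels of sampled-data controllers of rate at most
$\rho$.

Let $X>0$ and $Y>0$ be the stabilizing solutions of
\begin{align}
 A'X+XA+C'C-XBB'X&=0,\label{eq:X}\\
 AY+YA'+BB'-YC'CY&=0.\label{eq:Y}
\end{align}
The optimal analog level is $\gopt=(1+\lambda_{\max}(XY))^{1/2}$ \cite{McG}. It is known
that causal time-varying controllers cannot lower it \cite{Tad90}. Put
\[
 W(s):=I+C(sI-A)^{-1}YC',\qquad\beta:=\tfrac12\tr(CYC').
\]
Then $WW^\sim=I+PP^\sim$, and $W^{-1}[\,I\;\,P\,]$ is stable with norm one \cite{McG}. In
particular, $\sigma_k(W(j\omega))^2=1+\sigma_k(P(j\omega))^2$, so $\cB_W$ and $\Gamma_W$
depend only on the gains and the unstable poles of $P$.

We use state coordinates in which $Y=I$. By \eqref{eq:Y}, $W$ is then expansive with
$(A_v,B_v,C_v)=(A,C',B')$. By \eqref{eq:bode}, $\beta(W)=\beta=\cB_W(1)$.

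\subsection{Free sampling instants}

The main result of the paper is the following.

\begin{theorem}\label{th:main}
For every $\rho>0$,
\begin{equation}\label{eq:main}
 \max\{\gopt,\Gamma_W(\rho)^{1/2}\}\le\gamma(\rho)\le\gopt\Gamma_W(\rho).
\end{equation}
More precisely, every sampled-data controller with a finite level $\gamma$ and a rate of at
most $\rho$ satisfies
\begin{equation}\label{eq:conv}
 \rho\log\gamma\ge\cB_W(\gamma).
\end{equation}
\end{theorem}

The upper bound rests on the fact that the loss due to sampling multiplies the analog
optimum.

\begin{lemma}\label{l:loop}
Let $\kappa>1$. If a sampler is $\kappa$-sufficient for $W$, there is a sampled-data
controller with the same pattern whose level is at most $\gamma:=\kappa\gopt$. Up to time
$t$ it uses only the pairs $(t_i,f_i)$ with $t_i<t$.
\end{lemma}
\begin{IEEEproof}
Let $w:=W^{-1}(d_1+Pd_2)=W^{-1}(y-Pu)$. Then $\|w\|\le\|d\|$ and
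\begin{equation}\label{eq:inn}
 \dot x=Ax+C'w+Bu,\qquad y=Cx+w .
\end{equation}
Put $\alpha:=\gamma^2-1$ and $\Lambda:=\alpha X^{-1}-I$. Since
$\lambda_{\max}(X)=\gopt^2-1<\alpha$, the matrix $Z:=\gamma^2\Lambda^{-1}$ is positive
definite and
\begin{equation}\label{eq:Z}
 \|Z\|=\frac{\gamma^2(\gopt^2-1)}{\gamma^2-\gopt^2}=\frac{\gamma^2-\kappa^2}{\kappa^2-1}.
\end{equation}
Multiply \eqref{eq:X} by $\sqrt\alpha X^{-1}$ on both sides and subtract \eqref{eq:Y}. This
gives
\[
 A\Lambda+\Lambda A'+C'C-\gamma^2BB'+\alpha^{-1}(I+\Lambda)C'C(I+\Lambda)=0 .
\]
Multiplying by $Z/\gamma$ on both sides and regrouping, we get
\[
 A'Z+ZA+C'C-ZBB'Z+\alpha^{-1}(I+Z)C'C(I+Z)=0 .
\]
Completion of squares along \eqref{eq:inn} then yields
\begin{equation}\label{eq:sq}
 \|y\|_t^2+\|u\|_t^2+x(t)'Zx(t)-\gamma^2\|w\|_t^2=\|\xi\|_t^2-\|r\|_t^2,
\end{equation}
where
\[
 \xi:=u+B'Zx,\qquad r:=\alpha^{1/2}w-\alpha^{-1/2}C(I+Z)x .
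\]
Regard $(r,u)$ as the inputs of \eqref{eq:inn} and write $\xi=G_1r+G_2u$ and
$w=G_3r+G_4u$. The systems $G_2$ and $G_3$ have invertible feedthrough terms, so they have
causal inverses.

Consider the sampler $r\mapsto\langle f_i,G_3r\rangle$. Let $r$ be silent before $t$ and
take $u=0$. Then $w=G_3r$ is silent for the original sampler, so
$\|y\|_t=\|Ww\|_t\le\kappa_t\|w\|_t$. By \eqref{eq:energy},
$|x(t)|^2\le(\kappa^2-1)\|w\|_t^2$. Now \eqref{eq:Z} and \eqref{eq:sq} give
\[
 \|G_1r\|_t^2\le\|r\|_t^2-(\kappa^2-\kappa_t^2)\|G_3r\|_t^2 .
\]
As $G_3$ is boundedly invertible on $[0,t]$, the new sampler is $1$-sufficient for $G_1$.
Lemma~\ref{l:hold} gives a sampled-data $K_1$ with $\|G_1-K_1\|\le1$.

Apply $u=K_2r$ with $K_2:=-G_2^{-1}K_1$. Then $\xi=(G_1-K_1)r$, so $\|\xi\|_t\le\|r\|_t$ by
causality. By \eqref{eq:sq}, the level is at most $\gamma$. Finally, $w=W^{-1}(y-Pu)$ shows
that $r=L_1y+L_2u$ for some causal $L_1,L_2$. So the control law is
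$u=(I-K_2L_2)^{-1}K_2L_1y$, which is sampled-data by Lemma~\ref{l:alg}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Let $\theta>1$ and $\kappa>\theta e^{\cB_W(\theta)/\rho}$. Lemma~\ref{l:fact} and item 1) of
Theorem~\ref{th:samp} give a sampler of rate at most $\rho$ that is $\kappa$-sufficient for
$W$. Lemma~\ref{l:loop} and \eqref{eq:dual} then give the upper bound in \eqref{eq:main}.

To prove \eqref{eq:conv}, fix $T$ and let $S$ be the compression of $(I-PK)^{-1}$ to
$[0,T]$. By Lemma~\ref{l:alg}, $S-I$ is nilpotent and has rank at most $N=N(T)$. Define
\[
 \Phi_0:=I+P_{[T]}P_{[T]}^*,\qquad\Phi_1:=S\Phi_0S^* .
\]
Both operators are positive and differ from $I$ by a trace-class operator. The definition
of the level gives $\Phi_1\le\gamma^2I$, where $\gamma\ge\gopt>1$. Nilpotency gives
$\det S=1$, so the Fredholm determinants of $\Phi_0$ and $\Phi_1$ are equal.

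Let $\lambda_k(\cdot)$ denote the min-max values counted from the top. They list the
eigenvalues above one, followed by ones if there are only finitely many. The quadratic
forms of $\Phi_0$ and $\Phi_1$ agree on $\ker(S^*-I)$, whose codimension is at most $N$.
Hence
\[
 \lambda_{k+N}(\Phi_1)\le\lambda_k(\Phi_0)=1+\sigma_k(P_{[T]})^2 .
\]
With $\varphi(\sigma):=\min\{2\log\gamma,\log(1+\sigma^2)\}$, it follows that
\begin{align}
 \log\det\Phi_0&=\log\det\Phi_1\le\sum_k\log\lambda_k(\Phi_1)\nonumber\\
 &\le2N\log\gamma+\sum_k\varphi(\sigma_k(P_{[T]}))\nonumber\\
 &\le2(N+n)\log\gamma+\sum_{k,l}\varphi(\sigma_k(P(j\omega_l))),\label{eq:det}
\end{align}
where the last step uses Lemma~\ref{l:circ}. The function
$\sum_k\varphi(\sigma_k(P(j\omega)))$ is bounded, continuous off the poles, and
$O(\omega^{-2})$ at infinity. So the last sum, divided by $T$, converges to $1/(2\pi)$ times
its integral.

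For the left-hand side we use the Gaussian case of Duncan's theorem \cite{Duncan}:
\[
 \log\det\Phi_0=\int_0^T\tr(C\Upsilon(t)C')\,dt,
\]
where $\dot\Upsilon=A\Upsilon+\Upsilon A'+BB'-\Upsilon C'C\Upsilon$ and $\Upsilon(0)=0$. The
realization is minimal, so $\Upsilon(t)\to Y$. Thus $T^{-1}\log\det\Phi_0$ tends to
\[
 2\beta=2H_P+\frac1{2\pi}\int_{\mathbb R}\sum_k\log\bigl(1+\sigma_k(P(j\omega))^2\bigr)\,d\omega .
\]
Since $\log(1+\sigma^2)-\varphi(\sigma)=2\log_+(\sqrt{1+\sigma^2}/\gamma)$, the limit of
\eqref{eq:det} is \eqref{eq:conv}.

Finally, \eqref{eq:dual} with $\theta=\gamma$ and \eqref{eq:conv} give
$\Gamma_W(\rho)\le\gamma^2$. Together with $\gamma\ge\gopt$, this is the lower bound in
\eqref{eq:main}.
\end{IEEEproof}

\begin{corollary}\label{c:main}
The following hold for every plant.
\begin{enumerate}
\item $\frac13\log(\gopt\Gamma_W(\rho))\le\log\gamma(\rho)\le\log(\gopt\Gamma_W(\rho))$.
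\item A level $\gamma>\gopt$ is attainable at every rate
 \[
  \rho>\frac{\tr(CYC')}{2\log(\gamma/\gopt)} .
 \]
\item $\rho\log\gamma(\rho)\to H_P$ as $\rho\to0$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Item 1) is immediate from \eqref{eq:main}. Taking $\theta=1$ in \eqref{eq:dual} gives
$\Gamma_W(\rho)\le e^{\beta/\rho}$, and hence 2). For 3), \eqref{eq:conv} gives
$\rho\log\gamma(\rho)\ge H_P$, while \eqref{eq:Gam} gives $\rho\log\Gamma_W(\rho)\to H_P$.
\end{IEEEproof}

\begin{remark}[capacity of a sample]
Item 3) has the form of the stabilization conditions in \cite{NFZE,CQ}, with $\log\gamma$
in the role of the capacity of one sample. The samples here are exact, and it is the
robustness requirement that limits their worth. Inequality \eqref{eq:conv} shows that the
same budget must also cover all plant gain above the level $\gamma$, even if the plant is
stable.
\end{remark}

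\subsection{Intermittent sampling}

We now return to the setting of \cite{Mirkin}, in which the instants are imposed from
outside, but we let each of them carry a single number. Uniform sampling is a special
case.

\begin{theorem}\label{th:int}
Let $h>0$. Each of the following levels is attainable with every pattern having gaps at
most $h$, by a controller that learns the instants only as they occur:
\begin{enumerate}
\item any $\gamma>\gopt e^{c_n\beta h}$, where $c_n\le2+\log n$;
\item $\gamma=4\theta\gopt$, for any $\theta>1$ such that $h\cB_W(\theta)<10^{-5}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For 1), apply item 2) of Theorem~\ref{th:samp} to $V=W$. For 2), apply item 3) to the
system $V$ that Lemma~\ref{l:fact} provides for $G=W$ and a small $\eta$. In both cases
Lemma~\ref{l:loop} completes the proof.
\end{IEEEproof}

Combining item 2) with \eqref{eq:conv} gives a comparison in which the plant does not
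appear. If any linear sampled-data controller attains the level $\gamma$ at the rate
$\rho$, then uniform scalar sampling at any rate above $10^5\rho\log\gamma$ attains the
level $4\gamma^2$. The constant $10^5$ has not been optimized, and item 1) is the more
useful bound at practical orders.

\section{Examples}\label{sec:ex}

\subsection{Sharpness of the upper bound}

Let $P(s)=k/(s-a)$ with $a,k>0$. With $B=k$ and $C=1$ we have $Y=k^2X=a+\sqrt{a^2+k^2}$.
Thus $\gopt\sim2a/k$ and $\beta\to a$ as $k\to0$.

Take any controller with a finite level and a rate of at most $\rho$, and let $h<1/\rho$.
There are arbitrarily large $\tau$ for which $(\tau,\tau+h)$ contains no sample. Choose
$d_2$ constant on $[0,1]$ and zero afterwards, so that the uncontrolled plant state
satisfies $x(\tau)=1$. Choose $d_1=-x$ on $[0,\tau]$ and zero afterwards. Then $y=0$ before
$\tau$, so $u=0$ before $\tau+h$, and $\|d\|^2\to1/(2a)$ as $\tau\to\infty$. After $\tau$ we
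have $y=x$, which must be square integrable. Therefore,
\[
 e^{ah}=x(\tau+h)=-k\int_0^\infty\!e^{-at}u(\tau+h+t)\,dt\le\frac{k\|u\|}{\sqrt{2a}} .
\]
Letting $\tau\to\infty$ and $h\to1/\rho$, we obtain
\[
 \frac{2a}k\,e^{a/\rho}\le\gamma(\rho)\le\gopt\Gamma_W(\rho)\le\gopt e^{\beta/\rho}.
\]
For each $\rho$, the ratio of the outer terms tends to one as $k\to0$. So the upper bound
in \eqref{eq:main} cannot be improved by a constant factor or by lowering the exponent of
either of its factors.

\subsection{Lossless plants}

Let $A+A'=0$ and $C=B'$, as for an undamped structure with collocated force actuators and
velocity sensors. Then $X=Y=I$ and
\[
 \gamma(\rho)\le\sqrt2\,\exp\frac{\tr(CB)}{2\rho},
\]
whatever the number and the frequencies of the modes. For $P(s)=\omega_c/s$ and an average
period $h=1/\rho$, the loss is at most $e^{\omega_ch/2}$. This is about $11\%$ for
$\omega_ch=0.2$. Rules that fix $\omega_ch$ are thus justified for this loop, and by
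Corollary~\ref{c:main} they extend to every plant once $\omega_c$ is replaced by
$\tr(CYC')$.

Next, let $P$ be diagonal with one entry $1/s$ and $n-1$ entries $1/(ns)$. Then $\beta<1$,
so the rate $1/\log(\gamma/\sqrt2)$ suffices for the level $\gamma>\sqrt2$, for all $n$. On
the other hand, the norm of $1/s$ on an interval of length $h$ is $2h/\pi$, so no
controller of level $\gamma$ can have a gap longer than $\pi\gamma/2$. A controller that
transmits its $n$-dimensional state, as those of \cite{Mirkin} do, therefore sends at least
$2n/(\pi\gamma)$ numbers per unit time. The saving grows linearly with the order.

\section{Concluding Remarks}\label{sec:con}

The number of scalar samples that a linear feedback loop needs is governed by a Bode
integral. The converse holds because, on each finite horizon, the sensitivity operator has
determinant one and differs from the identity by a low rank. The construction samples the
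direction in which a Riccati solution is largest, and each such sample removes a definite
part of the same integral.

Three questions are left open. We do not know whether the exponent $1/2$ in the lower bound
of \eqref{eq:main} is the best possible. We do not know whether $c_n$ in
Theorem~\ref{th:int} can be replaced by an absolute constant for all $h$. Finally, the
instants considered here do not depend on the signals, and event-triggered scalar sampling
calls for a separate analysis.

\appendices

\section{Proof of Lemma~\ref{l:fact}}\label{ap:fact}

Let $\Omega:=\theta^{-2}G^\sim G$ and choose $\omega_0$ such that $\Omega(j\omega)\le I$ for
$|\omega|\ge\omega_0$. For $\varepsilon\in(0,1)$, take a real polynomial $p$ with
$0\le p(z)-(1-2z)_+\le\varepsilon$ on $[0,1]$. The rational function
$r(x):=(1+x)\,p(1/(1+x))$ then satisfies
\[
 (x-1)_+\le r(x)\le(x-1)_++\varepsilon(1+x),\qquad x\ge0 .
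\]
For $\omega_1>0$ define the real-rational matrix
\[
 \Phi(s):=I+c(s)\,r(\Omega(s)),\qquad
 c(s):=\frac{\omega_1^2+\omega_0^2}{\omega_1^2-s^2}.
\]
We have $c(j\omega)>0$ for all $\omega$ and $c(j\omega)\ge1$ for $|\omega|\le\omega_0$. Hence
$\Phi\ge I$ and $\Phi\ge\Omega$ on the imaginary axis, and $\Phi(\infty)=I$.

The function $\log\det\Phi(j\omega)$ is dominated by $\log\det(I+c(I+2\Omega))$. The latter
is integrable, since it has only logarithmic singularities and is $O(\omega^{-2})$. As
$\varepsilon\to0$, $\log\det\Phi$ tends to $\log\det(I+c\,(\Omega-I)_+)$. This limit is
supported in $[-\omega_0,\omega_0]$, where $c\to1$ uniformly as $\omega_1\to\infty$. We can
therefore fix $\omega_1$ and then $\varepsilon$ so that
\begin{equation}\label{eq:Phi}
 H_P+\frac1{4\pi}\int_{\mathbb R}\log\det\Phi(j\omega)\,d\omega\le\cB_G(\theta)+\eta .
\end{equation}

The matrix $\Phi^{-1}$ is bounded and nonnegative on the axis and has full normal rank. By
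the spectral factorization theorem \cite{Youla}, $\Phi^{-1}=M_1M_1^\sim$ for a stable square
real-rational $M_1$ with no zeros in the open right half-plane. We may take
$M_1(\infty)=I$. On the axis, $\|M_1\|\le1$ and $\|GM_1\|\le\theta$. In particular, $GM_1$ has
no imaginary poles. It thus has a right coprime factorization with an inner denominator
$\Theta$, $\Theta(\infty)=I$ \cite[Ch.~13]{ZDG}. The zeros of $\det\Theta$ are the unstable
poles of $GM_1$, which are among those of $P$. Then $M:=M_1\Theta$ and $GM$ are stable, with
$\|M\|\le1$ and $\|GM\|\le\theta$. So $V:=M^{-1}$ satisfies $\|Gw\|_t\le\theta\|Vw\|_t$.

Take a minimal realization $\dot x=A_mx+B_vv$, $w=v-C_mx$ of $M$. By the bounded real lemma
\cite{Willems}, a minimal realization of a stable contraction has a positive definite
quadratic storage function. Choose coordinates in which it is $|x|^2$. Then, for all $x$
and $v$,
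\[
 2x'(A_mx+B_vv)\le|v|^2-|w|^2=2v'C_mx-|C_mx|^2 .
\]
Both sides are affine in $v$, so $C_m=B_v'$ and $A_m+A_m'\le-B_vB_v'$. Hence $V$ has the
form \eqref{eq:V} with $A_v=A_m+B_vB_v'$.

Since $\det M(s)=\det(sI-A_v)/\det(sI-A_m)$ and $A_m$ is Hurwitz, the eigenvalues of $A_v$
in the open right half-plane are the zeros of $\det\Theta$. Their real parts sum to at most
$H_P$. Also, $|\det V|^2=\det\Phi$ on the axis. So \eqref{eq:bode} and \eqref{eq:Phi} give
$\beta(V)\le\cB_G(\theta)+\eta$. \hfill\IEEEQEDclosed

\section{Proof of Theorem~\ref{th:samp}, Item 3)}\label{ap:ks}

We use a consequence, due to Bownik, of the solution of the Kadison--Singer problem
\cite{MSS}. The idea of iterating a result of this kind comes from \cite{NOU}.

\begin{lemma}[{\cite[Thm.~1.5]{Bownik}}]\label{l:ks}
Let $\{T_k\}$ be a countable family of positive trace-class operators on a separable
Hilbert space, with $\sum_kT_k\le I$ and $\tr T_k\le\epsilon$. For every partition of the
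indices into pairs there is a set $\mathcal J$, containing one index from each pair, such
that
\[
 \Bigl\|\sum_{k\in\mathcal J}T_k-\tfrac12\sum_kT_k\Bigr\|\le2\sqrt\epsilon+\epsilon .
\]
\end{lemma}

Let $F:=I-V^{-1}$. By \eqref{eq:energy}, $\|F\|\le2$. The impulse response of $F$ is
$B_v'e^{A_mt}B_v$, where $A_m=A_v-B_vB_v'$ satisfies $A_m+A_m'\le-B_vB_v'$. Hence
$\int_0^\infty|B_v'e^{A_mt}x|^2dt\le|x|^2$ for all $x$, and the squared $H^2$ norm of $F$ is
at most $2\beta(V)$.

Let $E_i$ be the projection onto signals supported in $[(i-1)h,ih)$. Remove from $F$ its
static part in the sense of \cite{Mirkin}:
\[
 F_1:=F-\sum_iE_iFE_i .
\]
Bounding each block by its Hilbert--Schmidt norm gives
$\|F-F_1\|\le\sqrt{2\beta(V)h}<0.005$. So $\|F_1\|<2.005$ and $\|F^2-F_1^2\|<0.021$. Define
\[
 Z_i:=\begin{bmatrix}F_1E_i\\F_1^*E_i\end{bmatrix},\qquad
 \mathcal Z:=\sum_iZ_iZ_i^* .
\]
Then $\|\mathcal Z\|\le2\|F_1\|^2<8.1$, and the $(1,2)$ block of $\mathcal Z$ is $F_1^2$. Also,
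$\tr(Z_iZ_i^*)\le4\beta(V)h\le\epsilon_0:=4\cdot10^{-5}$. Both blocks of $Z_i$ factor through
the state, so $Z_i$ has rank at most $2m$. If $(g,f)$ is in its range, then $g$ vanishes
before $ih$ and $f$ is supported in $[0,(i-1)h]$.

Choose $L$ with $2^L\ge2m$. Write $Z_iZ_i^*=\sum_{k=1}^{2^L}a_{ik}a_{ik}^*$ with orthogonal
vectors $a_{ik}$ in the range of $Z_i$, some possibly zero. Mix these vectors by a
normalized Hadamard matrix. This keeps the sum unchanged and makes all their squared norms
at most $2^{-L}\epsilon_0$.

Now pair the vectors within each $i$ and apply Lemma~\ref{l:ks} to their outer products
divided by $9$. Keep the selected vectors and multiply them by $\sqrt2$. If the total sum
was at most $9I$ and the squared norms were at most $\epsilon$, this step changes the sum by
at most $12\sqrt\epsilon+2\epsilon$ in norm and doubles the bound on the squared norms. Over
$L$ such steps the total change is at most
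\[
 \sum_{l\ge1}\bigl(12\sqrt{2^{-l}\epsilon_0}+2^{1-l}\epsilon_0\bigr)
 \le29\sqrt{\epsilon_0}+2\epsilon_0<0.19 .
\]
In particular, the sum stays below $9I$, so every step is legitimate. One vector
$(g_i,\phi_i)$ remains for each $i$. Reading off the $(1,2)$ block, we see that the causal
operator $K:=\sum_ig_i\langle\phi_i,\cdot\rangle$ satisfies $\|K-F^2\|<0.22$.

If the gaps are at most $h$, each interval $((i-1)h,ih]$ contains a sampling instant. At
the first of them take the sample $\langle\phi_i,Vw\rangle$, which is available by then.
Leave the other samples void. Let $w$ be silent before $t$ and put $v=Vw$. Then
$\langle\phi_i,v\rangle=0$ whenever $ih<t$, so $Kv=0$ on $[0,t)$. By causality,
$\|F^2v\|_t\le0.22\|v\|_t$. On the other hand,
\[
 v-F^2v=(I+F)(I-F)v=(I+F)w .
\]
Therefore $0.78\|v\|_t\le3\|w\|_t$, and the sampler is $4$-sufficient for $V$.
\hfill\IEEEQEDclosed

\begin{thebibliography}{99}

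\bibitem{Landau} H.~J. Landau, ``Necessary density conditions for sampling and
interpolation of certain entire functions,'' \emph{Acta Math.}, vol.~117, 1967.

\bibitem{AW} K.~J. {\AA}str\"om and B.~Wittenmark, \emph{Computer-Controlled Systems},
3rd ed. Prentice Hall, 1997.

\bibitem{Tad92} G.~Tadmor, ``$H_\infty$ optimal sampled-data control in continuous time
systems,'' \emph{Int. J. Control}, vol.~56, 1992.

\bibitem{MRP} L.~Mirkin, H.~Rotstein, and Z.~J. Palmor, ``$H^2$ and $H^\infty$ design of
sampled-data systems using lifting. Part I,'' \emph{SIAM J. Control Optim.}, vol.~38, 1999.

\bibitem{Mirkin} L.~Mirkin, ``Intermittent redesign of analog controllers via the Youla
parameter,'' arXiv:1510.00184, 2015.

\bibitem{GM} A.~Goldenshluger and L.~Mirkin, ``On minimum-variance event-triggered
control,'' \emph{IEEE Control Syst. Lett.}, vol.~1, pp.~32--37, 2017.

\bibitem{AH} D.~J. Antunes and J.~P. Hespanha, ``Optimal sampling schedules for $h_2$ and
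$h_\infty$ state-feedback control,'' arXiv:2310.17031, 2023.

\bibitem{MM} G.~Meinsma and L.~Mirkin, ``Sampling from a system-theoretic viewpoint:
Part II---Noncausal solutions,'' \emph{IEEE Trans. Signal Process.}, vol.~58, 2010.

\bibitem{YNK} Y.~Yamamoto, M.~Nagahara, and P.~P. Khargonekar, ``Signal reconstruction via
$H^\infty$ sampled-data control theory---Beyond the Shannon paradigm,'' \emph{IEEE Trans.
Signal Process.}, vol.~60, 2012.

\bibitem{NFZE} G.~N. Nair, F.~Fagnani, S.~Zampieri, and R.~J. Evans, ``Feedback control
under data rate constraints: An overview,'' \emph{Proc. IEEE}, vol.~95, pp.~108--137, 2007.

\bibitem{CQ} W.~Chen and L.~Qiu, ``Stabilization of networked control systems with
multirate sampling,'' \emph{Automatica}, vol.~49, 2013.

\bibitem{MD} N.~C. Martins and M.~A. Dahleh, ``Feedback control in the presence of noisy
channels: `Bode-like' fundamental limitations of performance,'' \emph{IEEE Trans. Automat.
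Control}, vol.~53, 2008.

\bibitem{MKH} V.~Malik, V.~Kostina, and B.~Hassibi, ``Rate-cost trade-offs in H-infinity
control with initial state uncertainty,'' arXiv:2609.21270, 2026.

\bibitem{McG} D.~C. McFarlane and K.~Glover, \emph{Robust Controller Design Using
Normalized Coprime Factor Plant Descriptions}. Springer, 1990.

\bibitem{Pisier} G.~Pisier, ``Interpolation between $H^p$ spaces and non-commutative
generalizations I,'' \emph{Pacific J. Math.}, vol.~155, 1992.

\bibitem{Arv} W.~Arveson, ``Interpolation problems in nest algebras,'' \emph{J. Funct.
Anal.}, vol.~20, 1975.

\bibitem{Par} S.~Parrott, ``On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting
theorem,'' \emph{J. Funct. Anal.}, vol.~30, 1978.

\bibitem{DS} P.~Dietz and D.~Sleator, ``Two algorithms for maintaining order in a list,''
in \emph{Proc. ACM Symp. Theory of Computing}, 1987.

\bibitem{APS} Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari, ``Improved algorithms for
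linear stochastic bandits,'' in \emph{Adv. Neural Inf. Process. Syst.}, 2011.

\bibitem{ZDG} K.~Zhou, J.~C. Doyle, and K.~Glover, \emph{Robust and Optimal Control}.
Prentice Hall, 1996.

\bibitem{Tad90} G.~Tadmor, ``Worst-case design in the time domain: The maximum principle
and the standard $H_\infty$ problem,'' \emph{Math. Control Signals Syst.}, vol.~3, 1990.

\bibitem{Duncan} T.~E. Duncan, ``On the calculation of mutual information,'' \emph{SIAM J.
Appl. Math.}, vol.~19, 1970.

\bibitem{Youla} D.~C. Youla, ``On the factorization of rational matrices,'' \emph{IRE
Trans. Inf. Theory}, vol.~7, 1961.

\bibitem{Willems} J.~C. Willems, ``Dissipative dynamical systems, Part II: Linear systems
with quadratic supply rates,'' \emph{Arch. Rational Mech. Anal.}, vol.~45, 1972.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, ``Interlacing families II:
Mixed characteristic polynomials and the Kadison--Singer problem,'' \emph{Ann. of Math.},
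vol.~182, 2015.

\bibitem{NOU} S.~Nitzan, A.~Olevskii, and A.~Ulanovskii, ``Exponential frames on unbounded
sets,'' \emph{Proc. Amer. Math. Soc.}, vol.~144, 2016.

\bibitem{Bownik} M.~Bownik, ``Selector form of Weaver's conjecture and frame
sparsification,'' arXiv:2405.18235, 2024.

\end{thebibliography}
\end{document}
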